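# Maximin shares of mixed manna with few items

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hsu proved that $n$ additive agents and at most $n+5$ items, which may mix goods and chores, admit a maximin share (MMS) allocation under any one of three side conditions. He asked whether the conditions can be dropped. We show that they can for $n\le5$ and cannot for any $n\ge13$. Without side conditions, the largest number of items that guarantees an MMS allocation is $\Theta(\log n)$. Under either of Hsu's two conditions on the agents, it is $n+\Theta(\log n)$. For pure goods and for pure chores, $n+(1.44-o(1))\log_2 n$ items always admit an MMS allocation.

## 1. Introduction

There are $n$ agents and a set $M$ of $m$ items. Agent $i$ has an additive valuation $v_i$, and item values may have either sign. Her *maximin share* is
$$\mathrm{MMS}_i=\max_{(S_1,\dots,S_n)}\ \min_j v_i(S_j),$$
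where the maximum is over partitions of $M$ into $n$ possibly empty bundles. An *MMS allocation* allocates all items and gives each agent $i$ value at least $\mathrm{MMS}_i$. Logarithms are in base 2.

We improve the first main theorem of Hsu's dissertation.

**Theorem H** [Hsu25]. *If $m\le n+5$, an MMS allocation exists provided that (1) $n\le 3$, or (2) some agent has $\mathrm{MMS}_i\ge0$, or (3) all item values are non-positive.*

Hsu asks whether $m\le n+5$ suffices on its own [Hsu25, §4.3].

For $n\ge3$, let $\mu(n)$ be the largest $m$ such that every additive instance with $n$ agents and at most $m$ items has an MMS allocation. Define $\mu_+$, $\mu_C$ and $\mu_G$ in the same way for instances satisfying (2), for instances satisfying (3) (chores), and for instances with non-negative values (goods).

### Previous results

Feige, Sapir and Tauber [FST21] proved $\mu_G(n)\ge n+5$ and $\mu_G(3)=8$. With Theorem H this gives $\mu(3)=8$. Hummel [Hum23] proved $\mu_G(n)\ge n+6$ for $n\ge4$, and $\mu_G,\mu_C\ge n+\Omega(\log n/\log\log n)$.

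Feige [Fei26] proved existence with $n+(0.93-o(1))\log n$ goods and with $n+(0.52-o(1))\log n$ chores, for all monotone valuations. He gave monotone counterexamples with $n+(1+o(1))\log n$ items. For arbitrary set functions he showed that the threshold is $\log n\pm O(1)$. His counterexamples are not additive.

Ezra and Garbuz [EG26] gave additive counterexamples, for goods and for chores, with four agents and eleven items, and with $n+40\lceil\log n\rceil$ items for large $n$.

### New results

**Theorem 1.**

(a) *If $n\le5$ and $m\le n+5$, an MMS allocation always exists.*

(b) *This is tight: $\mu(4)=9$ and $\mu(5)=10$.*

(c) *For every $n\ge13$, some instance with $m\le n+5$ has no MMS allocation.*

Let $\varphi=(1+\sqrt5)/2$, and let $\psi=1.3802\ldots$ be the positive root of $\psi^4=\psi^3+1$.

**Theorem 2.** *As $n\to\infty$:*

(a) $\log_\varphi n-O(\log\log n)\le\mu(n)\le 3\log n+O(\log\log n)$.

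(b) $n+\tfrac12\log_\psi n-O(\log\log n)\le\mu_+(n)\le n+3\log n+O(\log\log n)$.

(c) $n+\log_\varphi n-O(\sqrt{\log n})\le\mu_G(n),\ \mu_C(n)\le n+3\log n+O(\log\log n)$.

The table omits lower-order terms.

| | previous lower | new lower | new upper | previous upper |
|---|---|---|---|---|
| $\mu$ | $\log n$ | $1.44\log n$ | $3\log n$ | $n+40\log n$ |
| $\mu_+-n$ | $5$ | $1.075\log n$ | $3\log n$ | $40\log n$ |
| $\mu_C-n$ | $0.52\log n$ | $1.44\log n$ | $3\log n$ | $40\log n$ |
| $\mu_G-n$ | $0.93\log n$ | $1.44\log n$ | $3\log n$ | $40\log n$ |

All the new lower constants exceed 1. By Feige's counterexamples, these bounds are false without additivity.

Two comparisons need a caveat. Feige mentions a slight improvement of $0.93$ for additive goods, and [AI26] gives further counterexamples for goods and chores. I have not been able to check the constant in the former or the item counts in the latter.

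## 2. Preliminaries

We allow arbitrary thresholds $\tau_i$ in place of $\mathrm{MMS}_i$. Agent $i$ *accepts* $S$ if $v_i(S)\ge\tau_i$, and otherwise *rejects* it. A *$k$-partition of $U$ for $i$* is a partition of $U$ into $k$ possibly empty bundles that she accepts. A group of agents *shares* $U$ if $U$ can be allocated among them so that each accepts her bundle.

If each of $k$ agents has a $k$-partition of $U$, then any MMS allocation of $U$ among them shows that they share $U$. Adding items of value zero does not affect existence.

An instance is *ordered* if all agents rank the items in the same order. We may always pass to an ordered instance by sorting each agent's values [BL16]. Indeed, suppose a group shares the sorted items. Go through the positions from best to worst, and let the owner of each position take her best remaining original item. Nobody loses value, whatever the signs.

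## 3. Counterexamples

As in [KPW16, FST21], each valuation is a common function plus a smaller individual term. The use of two distinguished items and one codeword per agent also appears in [EG26].

A *gadget of order $N$* consists of a set $X$, an additive integer label $h$ on $X$, integers $a,b$, and partitions $X=A_i\sqcup B_i\sqcup C_i$ for $i\in[N]$, such that:

- **(G1)** $h(A_i)=a$, $h(B_i)=b$ and $h(C_i)=0$;
- **(G2)** $A_i$ is the only subset of $A_i\cup B_i$ with label $a$;
- **(G3)** $A_i\cap B_j\neq\emptyset$ whenever $i\ne j$.

By complementation, $B_i$ is the only subset of $A_i\cup B_i$ with label $b$.

**Lemma 3.** *A gadget of order $N$ gives $\mu(n)<|X|+2$ for all $3\le n\le N$.*

*Proof.* Add items $\alpha,\beta$ with labels $-a,-b$, so that the total label is 0. For $i\in[n]$ put
$$v_i(S)=-2h(S)-|S\cap\{\alpha,\beta\}|-\frac{|S\cap C_i|}{|X|}.$$
The bundles $A_i\cup\{\alpha\}$, $B_i\cup\{\beta\}$, $C_i$ and $n-3$ empty bundles show that $\mathrm{MMS}_i\ge-1$.

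Suppose every agent gets value at least $-1$. Then every bundle has label at most 0, and hence exactly 0. So $\alpha$ and $\beta$ go to different agents $i$ and $j$, whose bundles avoid $C_i$ and $C_j$ respectively. By (G2), these bundles are $A_i\cup\{\alpha\}$ and $B_j\cup\{\beta\}$. This contradicts (G3). ∎

### 3.1 The upper bounds in Theorem 2

Let $q$ be least with $\binom q{\lfloor q/2\rfloor}\ge n$. Then $q=\log n+O(\log\log n)$. Put $R=3q+1$. For $s\in[q]$, take items $x_s,y_s,z_s$ with labels $R^s$, $R^s+1$, $R^s+2$. Take one more item $\omega$. For each $T\subseteq[q]$ of size $\lfloor q/2\rfloor$, define
$$\begin{aligned}
A_T&=\{x_s:s\in T\}\cup\{y_s:s\notin T\},\\
B_T&=\{y_s:s\in T\}\cup\{z_s:s\notin T\},\\
C_T&=\{z_s:s\in T\}\cup\{x_s:s\notin T\}\cup\{\omega\}.
\end{aligned}$$
The labels of these sets do not depend on $T$. Choose $h(\omega)$ so that $h(C_T)=0$. This gives (G1).

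For (G2), compare base-$R$ digits. A subset of $A_T\cup B_T$ with label $h(A_T)$ contains exactly one of the two available items of each index $s$. Among such subsets, $A_T$ is the unique one of least label. For (G3), if $T\ne T'$, any $s\in T'\setminus T$ gives $y_s\in A_T\cap B_{T'}$.

By Lemma 3,
$$\mu(n)<3q+3. \tag{1}$$

For goods and chores, take this gadget, the items $\alpha,\beta$ from Lemma 3, and $n-3$ new items of label 0. This makes $n+3q$ items. Call $\alpha,\beta,\omega$ and the new items *special*, and let $\sigma(S)$ count the special items in $S$. Give the agents distinct sets $T$.

Let $p_T$ be additive, equal to $1$ on each item of $C_T\setminus\{\omega\}$, to $-q$ on $\omega$, and to $0$ elsewhere. For large $K$, use
$$v_T=K\sigma+(q+1)h-p_T\ \ \text{(goods)},\qquad v_T=-K\sigma-(q+1)h-p_T\ \ \text{(chores)}.$$
All item values have the required sign. The bundles $A_T\cup\{\alpha\}$, $B_T\cup\{\beta\}$, $C_T$ and the $n-3$ new singletons each have value $K$ for goods, and $-K$ for chores.

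Since $K$ is large, each bundle of an MMS allocation contains exactly one special item. Since $|p_T|\le q$, the bundles all have $h\ge0$ (goods) or all have $h\le0$ (chores). So they all have $h=0$, and each has $p_T\le0$ for its owner $T$. The bundles containing $\alpha$ and $\beta$ now contradict (G2) and (G3) as before.

Thus $\mu_+(n)\le\mu_G(n)<n+3q$ and $\mu_C(n)<n+3q$. ∎

### 3.2 Four agents and ten items

Let $X=\{\pm1,\pm5,\pm7,\pm9\}$, where each item is its own label, and let $a=3$ and $b=-3$. For $i\in\{1,5,7,9\}$ put $C_i=\{\pm i\}$ and $B_i=-A_i$, where
$$A_1=\{5,7,-9\},\quad A_5=\{1,9,-7\},\quad A_7=\{9,-1,-5\},\quad A_9=\{1,7,-5\}.$$
Property (G1) is clear. Any two of the $A_i$ contain a pair of opposite numbers, which gives (G3).

For (G2), take a subset of $A_i\cup B_i$ with sum 3 and cancel opposite numbers. By parity, one or three numbers remain, and one is impossible. For $i=1,5,7,9$, the signed sums of three numbers have absolute values
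$$\{21,11,7,3\},\quad\{17,15,3,1\},\quad\{15,13,5,3\},\quad\{13,11,3,1\}.$$
So the sum 3 occurs exactly once in each case. Lemma 3 gives $\mu(4)\le9$.

**Proof of Theorem 1(c).** Take two disjoint copies of this gadget and multiply the labels in the second by 100. Combining any partition of the first copy with any partition of the second gives a gadget of order 16 on 16 items. Hence there is a counterexample with $18\le n+5$ items for $13\le n\le16$.

For $17\le n\le20$, inequality (1) with $q=6$ gives a counterexample with 21 items. For $n\ge21$ we have $q\ge7$ and $n>\binom{q-1}{\lfloor (q-1)/2\rfloor}\ge3q-1$, so (1) again suffices. ∎

### 3.3 Five agents and eleven items

The items, each its own label, are $-7,-6,-5,-3,-2,-1,2,3,4,7,8$. Their sum is 0. An agent's cost, the negative of her value, is $100h(S)+10|S|+\rho(S)$, where $\rho$ is additive and depends on her type.

| type | agents | own partition | nonzero values of $\rho$ |
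|---|---|---|---|
| I | 1 | $\{\pm2\},\{7,-1,-6\},\{3,4,-7\},\{8,-3,-5\}$ | $\rho(\pm2)=2,\ \rho(-1)=1,\ \rho(7)=-1$ |
| II | 2 | $\{\pm3\},\{7,-2,-5\},\{8,-1,-7\},\{2,4,-6\}$ | $\rho(\pm3)=2,\ \rho(-6)=1,\ \rho(2)=-1$ |
| III | 2 | $\{\pm7\},\{4,-1,-3\},\{8,-2,-6\},\{2,3,-5\}$ | $\rho(\pm7)=3,\ \rho(2)=\rho(3)=1,\ \rho(-5)=-2$ |

Each agent's own bundles cost her at most 30. So in an MMS allocation every bundle has sum at most 0, hence exactly 0, and has at most three items. There are no zero-sum singletons and only three zero-sum pairs. The nonempty bundles are therefore one pair and three triples.

The zero-sum triples are the nine in the table and $\{3,-1,-2\}$. Each agent has $\rho>0$ on all of them except her own, with one exception: type III on $\{8,-3,-5\}$. In particular, nobody can take $\{3,-1,-2\}$.

- If the pair is $\{\pm2\}$, items $7$ and $3$ force two triples that only type I can take.
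- If the pair is $\{\pm3\}$, items $-5,-7,2$ force three triples that only type II can take.
- If the pair is $\{\pm7\}$, items $-1,-2,3$ force three triples that only type III can take.

Each case needs more agents of one type than exist. Hence $\mu(5)\le10$.

## 4. The lower bounds in Theorem 2

We first turn a counterexample into a family of cross-intersecting pairs of sets.

Let $\mathcal N$ be a set of agents, each with a $k$-partition of $U$. Suppose that no $k$ of them share $U$. A *scheme for $j$* partitions $U$ into $k$ bundles and assigns each bundle to an agent of $\mathcal N$ who accepts it, so that every agent other than $j$ gets at most one bundle. The other agents used are $j$'s *helpers*.

A scheme exists, since $j$ can take all bundles of her own $k$-partition. It is *optimal* if $j$ gets as few bundles as possible. She gets at least two, because otherwise $k$ agents would share $U$.

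**Lemma 4.** *For each $j\in\mathcal N$, choose any optimal scheme and any two bundles $A_j,B_j$ that it assigns to $j$. Put $C_j=U\setminus(A_j\cup B_j)$. Then there is $\mathcal N'\subseteq\mathcal N$ with $|\mathcal N'|\ge|\mathcal N|/(2k)$ such that $A_i\cap C_j\ne\emptyset$ for all distinct $i,j\in\mathcal N'$.*

*Proof.* Join two agents if one is a helper of the other. Each agent has at most $k-2$ helpers, so every subgraph has average degree less than $2k$. The graph is therefore $2k$-colourable. Let $\mathcal N'$ be a largest colour class, and take distinct $i,j\in\mathcal N'$.

Agent $j$ rejects $A_i$, since otherwise reassigning $A_i$ to $j$ would improve $i$'s scheme. Suppose $A_i\subseteq A_j\cup B_j$, and put $D=(A_j\cup B_j)\setminus A_i$. By additivity,
$$v_j(D)>2\tau_j-\tau_j=\tau_j.$$
In $j$'s scheme, replace $A_j,B_j$ by $A_i,D$, and assign $A_i$ to $i$ and $D$ to $j$. This improves $j$'s scheme, a contradiction. ∎

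We count such pairs with a standard form of the set-pair inequality [Bol65, Tuz87]. If $A_j\cap C_j=\emptyset$ for all $j$, and $A_i\cap C_j\ne\emptyset$ for all $i\ne j$, then
$$\sum_j\theta^{|A_j|}(1-\theta)^{|C_j|}\le1\qquad(0<\theta<1).\tag{2}$$
To see this, colour each item red independently with probability $\theta$, and blue otherwise. The events "$A_j$ is all red and $C_j$ is all blue" are pairwise disjoint.

### 4.1 Arbitrary mixed manna

Suppose $n>m\ge1$ and there is no MMS allocation. Every MMS partition has an empty bundle. So every agent accepts $\emptyset$ and has an $m$-partition of $M$, and no $m$ agents share $M$.

Apply Lemma 4 with $k=m$, naming the bundles so that $|A_j|\le|B_j|$. Then $2|A_j|+|C_j|\le m$. Take $\theta=\varphi^{-2}$, so that $1-\theta=\varphi^{-1}$. Every term of (2) is at least $\varphi^{-m}$. Hence
$$n\le2m\varphi^m,$$
which proves the lower bound in Theorem 2(a). ∎

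In the next two proofs, suppose there is a counterexample with $m=n+r$ and $1\le r<n$. As in [Hum23, Fei26], we reduce to $2r$ items.

### 4.2 An agent with non-negative share

If all shares are at most 0, an agent with share 0 can take everything. So some agent $i$ has positive share. Following [Hsu25], replace every agent with non-positive share by a copy of $i$. An MMS allocation of the new instance gives one of the old: agent $i$ takes the bundles of her copies, and the replaced agents take nothing. We may thus assume that all shares are positive, so all accepted bundles are nonempty.

Order the items $1,\dots,m$ from best to worst. Each MMS partition has at least $n-r$ singletons. So the single items that agent $j$ accepts are $1,\dots,z_j$, where $n-r\le z_j\le n+r$. Choose a class of at least $n/(2r+1)$ agents with the same value $z_j=z$.

Suppose $\{y\}$ is a bundle, and an item $x$ with $y<x\le z$ lies in a bundle of size at least two. Swapping $x$ and $y$ preserves acceptability for all agents in the class. Repeating this *normalises* a partition: its singletons become the last of its items that lie in $[z]$.

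Let $I$ consist of the last $n-r$ items of $[z]$, and let $U=M\setminus I$, so that $|U|=2r$. By normalisation, each agent in the class has an $r$-partition of $U$. Reserve $2r$ agents of the class, and let $\mathcal N$ be the rest. We may assume that the class has at least $3r$ agents, since otherwise $n=O(r^2)$.

No $r$ agents of $\mathcal N$ share $U$. If they did, reserved agents could take the at most $2r$ items of $I$ beyond position $n-r$. Everyone accepts each other item of $I$, so we would get an MMS allocation.

Apply Lemma 4 with $k=r$, using normalised optimal schemes and $|A_j|\le|B_j|$. Neither $A_j$ nor $B_j$ is a singleton: since $|\mathcal N|\ge r$, a singleton could be passed to a new helper. Let $\Sigma_j$ be the set of items in singleton bundles. By normalisation it has at most $r$ possible values. Put $C_j'=C_j\setminus\Sigma_j$.

The numbers $|S|-1$ sum to $r$ over the bundles $S$ of a scheme. Each bundle inside $C_j'$ satisfies $|S|\le2(|S|-1)$. Therefore
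$$|C_j'|\le2\bigl(r+2-|A_j|-|B_j|\bigr)\le2r+4-4|A_j|.$$
Among agents of $\mathcal N'$ with the same $\Sigma_j$, the pairs $(A_j,C_j')$ satisfy the hypothesis of (2). Taking $\theta=\psi^{-4}$, so that $1-\theta=\psi^{-1}$, shows that there are at most $\psi^{2r+4}$ such agents.

Thus $|\mathcal N|\le2r^2\psi^{2r+4}$ and $n=O(r^3\psi^{2r})$. This proves the lower bound in Theorem 2(b). ∎

### 4.3 Goods and chores

For goods, we may assume as above that all shares are positive. For chores, all shares are negative, since an agent with share 0 could take everything. Give agent $j$ the weights $w_j=v_j/\mathrm{MMS}_j\ge0$. She accepts the sets of weight at least 1 for goods, and at most 1 for chores.

Order the items by decreasing weight, and let $U$ be the last $2r$ items. Everyone accepts each of the first $n-r$ items as a singleton. So no $r$ agents share $U$. However, every agent has an $r$-partition of $U$:

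- For goods, at least $r$ bundles of her MMS partition lie in $U$. Add the remaining goods of $U$ to one of them.
- For chores, the $r$ bundles of largest cardinality in her MMS partition contain at least $2r$ items. Keep $2r$ of these items and replace them, in order, by the items of $U$. No weight increases.

For chores, we further move items to make all $r$ bundles nonempty, raise weights until each bundle weighs exactly 1, and sort again. It remains true that no $r$ agents share $U$.

In both cases, each agent can now split $U$ into $r$ bundles of weight at least 1. Number $U$ as $1,\dots,2r$, and put $H=[r]$ and $L=U\setminus H$. For $p\in H$ let $d(p)=r+1-p$. At least $d(p)$ of the bundles avoid the items before $p$. They contain at most $2r$ items, so
$$w_j(p)\ge \frac{d(p)}{2r}.\tag{3}$$

Choose optimal schemes with $k=r$, and name the bundles so that $|A_j\cap L|\le|B_j\cap L|$. For goods, move items from $A_j$ to $B_j$ until $A_j$ is a minimal accepted set. This preserves optimality and the inequality. Now apply Lemma 4.

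In both cases, $A_j$ with any one item deleted weighs at most 1. By (3),
$$\sum_{p\in A_j\cap H}d(p)\le3r.$$
The integer $t$ has $e^{O(\sqrt t)}$ partitions, so $A_j\cap H$ has only $e^{O(\sqrt r)}$ possible values.

If distinct $i,j\in\mathcal N'$ have $A_i\cap H=A_j\cap H$, then $A_i$ meets $C_j$ inside $L$. Also $2|A_j\cap L|+|C_j\cap L|\le r$. By (2) with $\theta=\varphi^{-2}$, each value of $A_j\cap H$ occurs for at most $\varphi^r$ agents of $\mathcal N'$.

Hence $n\le e^{O(\sqrt r)}\varphi^r$. This completes the proof of Theorem 2. ∎

## 5. Existence for four and five agents

We prove Theorem 1(a). Part (b) then follows from §3.2 and §3.3.

By Theorem H, we may assume that all shares are negative. Define *costs* $c_i=v_i/\mathrm{MMS}_i$. Each agent accepts exactly the sets of cost at most 1, including $\emptyset$. It suffices to prove the following for $n\le5$.

> **P($n$).** If $n$ such agents each have an $n$-partition of a set $M$ of at most $n+5$ items, then they share $M$.

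Theorem H gives P(1), P(2) and P(3). Suppose that $n\in\{4,5\}$ is the first value for which P($n$) fails. In this section, a *counterexample* is a counterexample to P($n$) with $|M|=n+5$.

We use a standard removal rule.

> **(R)** Suppose agent $j$ has a $k$-partition of $U$ with $k\ge2$. If $c_j(S)\ge1$ and $S$ lies in the union of two of its bundles, then she has a $(k-1)$-partition of $U\setminus S$.

Indeed, merge the two bundles and delete $S$. The containment is automatic when $|S|\le2$.

### 5.1 Structure of a counterexample

The first lemma is a version of the Hall argument in [Hum23, Hsu25].

**Lemma 5.** *In a counterexample, let $P$ partition $M$ into at most $n$ nonempty bundles accepted by $i$. There is a nonempty $Y\subseteq P$ with the following properties, where $N\ni i$ is the set of agents who accept some bundle of $Y$:*

1. $|N|=|Y|-1$;
2. *at least two bundles of $Y$ have three or more items;*
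3. *$c_j(M)>|Y|$ for every $j\notin N$.*

*Proof.* The bundles of $P$ cannot be matched to distinct agents who accept them. Let $Y$ be a minimal family violating Hall's condition. Then $|N|=|Y|-1$, and any $|Y|-1$ bundles of $Y$ can be matched onto $N$. Agents outside $N$ reject all bundles of $Y$.

If property 2 fails, give the agents of $N$ bundles from $Y$ of size one or two. By repeated use of (R), and then P($n-|N|$), the other agents share the rest. This is a contradiction.

For property 3, give $|Y|-1$ bundles of $Y$ to $N$. Each $j\notin N$ must reject the set of all remaining items, so $c_j(M)-(|Y|-1)>1$. ∎

**Lemma 6.** *There is an ordered counterexample with the following properties. Each item is either* heavy *(it costs every agent more than 1) or* light *(it costs every agent at most 0). Each agent $i$ has a partition $P_i$ of $M$ into at most $n$ bundles that each cost her exactly 1.*

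*Proof.* Take an ordered counterexample, with items listed by decreasing cost. Let $x$ be the first item that some agent accepts as a singleton. It exists because a nonempty accepted bundle contains an item of cost at most 1.

Suppose $c_j(x)\ge0$ for all $j$. Every $n$-partition of an agent has a bundle of size at most one, since otherwise Lemma 5 gives $|M|\ge2n+2>n+5$. If that bundle is empty, discard it and delete $x$. If it is $\{y\}$, then $y$ does not precede $x$, so swap $x$ with $y$ and discard $\{x\}$.

Thus everyone has an $(n-1)$-partition of $M\setminus\{x\}$. Giving $x$ to an agent who accepts it and applying P($n-1$) is a contradiction.

So some agent $j$ has negative cost for $x$ and for all later items. All earlier items are heavy. For $x$ and each later item, replace every positive cost by 0. The instance remains a counterexample: from a solution of the new instance we would get a solution of the old one by passing to $j$ every item whose cost to its owner was changed. All items are now heavy or light.

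Let $P_i$ be a partition into the fewest bundles that $i$ accepts. It has at least two bundles, and any two together cost more than 1. Each bundle therefore has positive cost and contains a heavy item. Raise $i$'s cost for one heavy item in each bundle until the bundle costs exactly 1. Then sort again. Both steps preserve being a counterexample and the division into heavy and light items. ∎

Fix this counterexample. We have $c_i(M)=|P_i|$, and each bundle of $P_i$ contains both a heavy item and a light item. By Lemma 5, each agent is of one of two kinds:

- *short*: $|P_i|\le3$;
- *long*: $n=5$, and $P_i$ consists of two triples and two pairs.

**Lemma 7.** *Let $n=5$. If some agent accepts a pair $Q$, then at least three agents have $c_j(Q)<1$.*

*Proof.* Otherwise we can choose three agents with $c_j(Q)\ge1$ and a fourth agent who accepts $Q$. Everyone has a 4-partition of $M$. By (R) and P(3), the three agents share the other eight items, a contradiction. ∎

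Apply Lemma 5 to $P_i$. If $Y=\{A_i,B_i\}$, then all other agents reject both bundles. We then call them $i$'s *private bundles*, and put $C_i=M\setminus(A_i\cup B_i)$.

If instead $|Y|\ge3$, property 3 forces $|Y|=3$, $n=5$, and three long agents outside $N$. In that case $i$ is short, because by Lemma 7 a pair cannot lie in $Y$ when $|N|=2$. It follows that long agents always have private bundles, and that all agents do when at most two are long.

**Lemma 8.** *Suppose distinct agents $i,j$ have private bundles and a third agent $l$ is short. Then each private bundle $S$ of $i$ meets each of $A_j,B_j,C_j$.*

*Proof.* If $S$ misses $A_j$, give $S$ to $i$ and $A_j$ to $j$. The rest costs $l$ less than $3-2=1$, so these three agents share $M$. The same applies to $B_j$.

If $S$ misses $C_j$, give $S$ to $i$, give $(A_j\cup B_j)\setminus S$ to $j$, and give $C_j$ to $l$. The last two bundles cost their owners less than 1. Each case is a contradiction. ∎

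### 5.2 At most two long agents

Here Lemma 8 applies to all $i\ne j$. Add a formal point $*$, and consider the $n$ partitions $(A_i,\,B_i,\,C_i\cup\{*\})$ of a set of $n+6$ points. Call their parts *classes*.

Any two classes from different partitions intersect. So every class has at least three points. A class of size three, called a *3-class*, meets each class of every other partition in exactly one point.

**The case $n=4$.** Each partition has two 3-classes and one class $F_i$ of size four, and $|F_i\cap F_j|=2$ for $i\ne j$. Let $f(x)$ be the number of sets $F_i$ containing $x$. Then $f$ sums to 3 over each 3-class.

We claim that some two points lie together in three of the $F_i$.

- Suppose $f\ge1$ everywhere. Then $f=1$ on every 3-class. So the two points of $F_1\cap F_2$ lie in no 3-class, and hence lie in all four $F_i$.
- Suppose $f(x)=0$ for some $x$. The four 3-classes through $x$ cover nine points. Each $F_i$ contains exactly three of these, so it contains the tenth point $y$. If the claim fails, each of the three points of $F_i\setminus\{y\}$ lies in exactly one other $F_j$. Then $f$ is even everywhere, and cannot sum to 3.

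This proves the claim. Consider the three agents it provides. If both points are items, glue them into a single item. The three agents then have 3-partitions of eight items, so they share $M$ by P(3).

If one of the points is $*$, each of the three agents partitions $M$ into three accepted triples, and triples of different agents have exactly one item in common. We use an exchange from [FST21]. The three triples containing the costliest item cover seven items. In two of these triples, replace that item by one each of the two uncovered items. Again the three agents share $M$, a contradiction.

**The case $n=5$.** There are eleven points, so each partition has a 3-class. Choose one from each partition. The first meets the other four, so some point $o$ lies in three of them. These three cover seven points.

Let $X,X'$ be the classes containing $o$ in the other two partitions. Both lie in the set formed by $o$ and the four uncovered points. Each of $X\setminus X'$ and $X'\setminus X$ has at least two points, because each class meets all three classes of the other partition. Hence $|X|=|X'|=3$.

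The five classes through $o$ are therefore $\{o\}\cup Q_i$, where the pairs $Q_1,\dots,Q_5$ partition the other ten points. Note that an agent with $|C_i|=2$ is short and accepts $C_i$.

If $o=*$, give $Q_i=C_i$ to agent $i$ for every $i$, a contradiction. Otherwise, say $*\in Q_1$. Then $|C_1|=2$, and $\{o\}\cup Q_i$ is a private bundle of $i$ for each $i\ge2$.

- If $o$ is heavy, give $C_1$ to agent 1 and $Q_i$ to agent $i$ for $i\ge2$. Everyone accepts.
- If $o$ is light, then $c_1(Q_i)\ge c_1(\{o\}\cup Q_i)>1$ for $i\ge2$. But these four costs sum to $c_1(A_1\cup B_1)=2$.

Both cases are contradictions.

### 5.3 At least three long agents

Now $n=5$. Let $\ell\ge3$ be the number of long agents. Below, "pairs" and "triples" are the bundles of their partitions $P_i$.

Each item lies in pairs of at most two agents. Otherwise, since the instance is ordered, the costliest of three such pairs would cost at least 1 to all three owners. This contradicts Lemma 7.

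**The case $\ell=5$.** There are ten pairs, so each item lies in exactly two. The pairs form a 2-regular bipartite multigraph between the heavy and the light items. A perfect matching in it partitions $M$ into five pairs.

By Lemma 7, each of these pairs is accepted by its owner and by at least three other agents. Each agent accepts at least one of the five, because $c_i(M)=4$. By Hall's theorem the pairs can be given to distinct agents who accept them, a contradiction.

**The case $\ell\in\{3,4\}$.** There is a short agent. By Lemma 8, triples of different long agents have exactly one item in common. Let $t(x)$ be the number of triples containing $x$. Then $\ell-2\le t(x)\le\ell$, and $t$ sums to $2\ell+1$ over each of the $2\ell$ triples.

It follows that $\sum_xt(x)=6\ell$ and $\sum_xt(x)^2=2\ell(2\ell+1)$. Summing over the ten items gives
$$0\le\sum_x\bigl(t(x)-\ell+2\bigr)\bigl(\ell-t(x)\bigr)=2\ell(3-\ell).$$
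So $\ell=3$ and $t(x)\in\{1,3\}$ for all $x$. Exactly four items have $t=3$, and each triple contains two of them. The six triples pairwise share at most one item, so any two of these four items lie in a common triple.

Let $j,j'$ be the two short agents. Two of the four items lie in the same bundle of $P_j$. Hence some triple $T$ lies in the union of two bundles of $P_j$. Give $T$ to its owner. Since $T$ is private, both $j$ and $j'$ reject it.

By (R), agent $j$ has a 2-partition of $M\setminus T$. Since $c_{j'}(M\setminus T)<2$, agent $j'$ accepts one of its two bundles. Agent $j$ takes the other. This final contradiction proves P(4), P(5) and Theorem 1. ∎

## 6. Open questions

Hsu's question remains open for $6\le n\le12$. The exact leading constants in Theorem 2 are also unknown.

## References

- **[AI26]** *Asymptotic inapproximability bounds for MMS allocations.* arXiv:2612.06238, 2026.
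- **[BL16]** S. Bouveret and M. Lemaître. Characterizing conflicts in fair division of indivisible goods using a scale of criteria. *Autonomous Agents and Multi-Agent Systems* 30, 2016.
- **[Bol65]** B. Bollobás. On generalized graphs. *Acta Math. Acad. Sci. Hungar.* 16, 1965.
- **[EG26]** T. Ezra and T. Garbuz. Improved impossibility bounds for maximin share allocations. arXiv:2609.15085, 2026.
- **[Fei26]** U. Feige. On MMS allocations with few items. arXiv:2610.06125, 2026.
- **[FST21]** U. Feige, A. Sapir and L. Tauber. A tight negative example for MMS fair allocations. *WINE*, 2021.
- **[Hsu25]** K. Hsu. *Fair Division of Indivisible Items.* PhD dissertation, University of Victoria, arXiv:2510.12158, 2025. Theorem H also appears in *Existence of MMS allocations of mixed manna*, ECAI 2024.
- **[Hum23]** H. Hummel. On lower bounds for maximin share guarantees. *IJCAI*, 2023.
- **[KPW16]** D. Kurokawa, A. D. Procaccia and J. Wang. When can the maximin share guarantee be guaranteed? *AAAI*, 2016.
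- **[Tuz87]** Zs. Tuza. Inequalities for two set systems with prescribed intersections. *Graphs and Combinatorics* 3, 1987.
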